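\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}

\title[Boundary strata and the Bogomolov-Gieseker equality]
{Boundary strata and the equality case of the Bogomolov-Gieseker inequality for log smooth pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

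\begin{document}

\begin{abstract}
We give a simple proof of Iwai's structure theorems for a log smooth pair whose logarithmic tangent bundle, or an extension sheaf of it, is semistable and attains the Bogomolov-Gieseker bound. The proof reads off the structure of the pair from a single stratum of the boundary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\ge 2$ with an ample divisor $H$. Every $H$-semistable vector bundle $E$ of rank $r$ satisfies the Bogomolov-Gieseker inequality
\begin{equation}\label{BG}
\Bigl(c_2(E)-\frac{r-1}{2r}c_1(E)^2\Bigr)H^{n-2}\ge 0 .
\end{equation}
Greb, Kebekus and Peternell \cite{GKP21,GKP22} used the case of equality, for the tangent sheaf and for its canonical extension, to characterize quotients of Abelian varieties and of projective spaces. Iwai \cite{Iwa25} found the analogues for log smooth pairs. In this paper we reprove his two main theorems by a more elementary method.

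\begin{defn}[cf.\ {\cite[Definition 1.3]{Iwa25}}]
Let $D$ be a simple normal crossing divisor and $L$ a line bundle on $X$. The \emph{extension sheaf} $\mE_L$ is the middle term of the extension
\begin{equation}\label{ext}
0\to\mO_X\to\mE_L\to T_X(-\log D)\to 0
\end{equation}
given by the image of $c_1(L)$ in $H^1(X,\Omega^1_X(\log D))$.

We call $(X,D)$ a \emph{toric fiber bundle} over $Y$ if there is a smooth morphism $X\to Y$ such that the pair $(X,D)$ is analytically locally trivial over $Y$ and each fiber $F$ is a smooth toric variety with boundary $D|_F$. The base or the fiber may be a point.
\end{defn}

In both theorems, $X$, $H$ and $D$ are as above.

\begin{thm}[{\cite[Theorem 1.4]{Iwa25}}]\label{thmA}
Suppose that $-(K_X+D)$ is nef, that $\mE_L$ is $H$-semistable for some line bundle $L$, and that
\[
\Bigl(c_2\bigl(T_X(-\log D)\bigr)-\frac{n}{2(n+1)}c_1\bigl(T_X(-\log D)\bigr)^2\Bigr)H^{n-2}=0 .
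\]
Then either
\begin{enumerate}
\item $(X,D)$ is a toric fiber bundle whose base is a finite \'etale quotient of an Abelian variety, or
\item $(X,D)\cong(\mP^n,0)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{Iwa25}}]\label{thmB}
Suppose that $-(K_X+D)$ is nef, that $T_X(-\log D)$ is $H$-semistable, and that
\[
\Bigl(c_2\bigl(T_X(-\log D)\bigr)-\frac{n-1}{2n}c_1\bigl(T_X(-\log D)\bigr)^2\Bigr)H^{n-2}=0 .
\]
Then either
\begin{enumerate}
\item $(X,D)$ is a toric fiber bundle whose base is a finite \'etale quotient of an Abelian variety, or
\item $K_X+D\not\equiv0$, the variety $X$ is rationally connected, and $T_X(-\log D)\cong\mO_X(B)^{\oplus n}$ for a Cartier divisor $B$.
\end{enumerate}
A pair as in $(2)$ which is a Mori fiber space is isomorphic to $\mP^n$ with a hyperplane.
\end{thm}

The idea of the proof is that a covering family of rational curves of $(K_X+D)$-degree zero has to meet $D$. Iterating this, we reach a stratum $Z$ which carries $\pi_1(X)$ up to finite index (Lemma \ref{stratum}). If $K_X+D\equiv0$, the Euler fields $z_i\,\partial/\partial z_i$ along $Z$ therefore extend to a finite \'etale cover of $X$. They generate a torus action, and the toric fibration is the map $x\mapsto\lim_{t\to0}t\cdot x$. If $K_X+D\not\equiv0$, then $Z$ is rationally connected, and hence so is $X$. In Theorem \ref{thmA}, the section $\mO_X\to\mE_L$ then defines a map $X\to\mP^n$, and one Lie bracket computation shows that it is \'etale.

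Let us compare this with the earlier proofs. Iwai obtains his fibration from the structure theorem for manifolds with pseudo-effective tangent bundle \cite{HIM22}. He then applies Winkelmann's theorem \cite{Win04}, Kawamata's logarithmic deformation theory \cite{Kaw78}, a projective flatness theorem of Liu, Ou and Yang \cite{LOY20}, and the classification results of Fujino and Miyamoto \cite{FM21} and of Fujita \cite{Fjt14}. The case $K_X+D\equiv0$ is originally due to Druel and Lo Bianco \cite[Corollary 1.7]{DLB22}, whose more general theorem rests on a canonical bundle formula and a descent theorem for vector bundles. Druel \cite{Dru21} classified the pairs in Theorem \ref{thmB} without the nefness assumption, using the minimal model program. We do not reprove these two generalizations.

Our proof uses none of these results. It also needs neither the maximal rationally connected fibration, nor the pseudo-effectivity of the canonical class of its base, nor Yau's solution of the Calabi conjecture. Like Iwai, we translate the hypothesis by Nakayama's theorem on semistable bundles. Apart from classical Hodge theory, Kodaira vanishing and Bieberbach's theorem, the general results we quote are stated in Section \ref{prelim}.

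Several of our steps have precedents. Lemma \ref{stratum} is an elementary log smooth counterpart of known results on rational chain connectedness modulo log canonical centers \cite{HM07}, \cite[Theorem A.1]{CDHJS21}, and its argument on fundamental groups is Campana's \cite{Cam91}. Lemma \ref{torus} adapts a duality argument going back to Bogomolov and Peternell, see \cite[Proposition 6.1]{GKP16}. Integrating logarithmic vector fields to get an open orbit is the idea behind \cite{Win04}. For $D=0$, splittings $\mE_L\cong\mO_X(B)^{\oplus(n+1)}$ were classified by Di Rocco and Sommese \cite{DS00}.

\section{Preliminaries}\label{prelim}

All varieties are irreducible and defined over $\C$. A pair $(X,D)$ is \emph{log smooth} if $X$ is smooth and projective and $D$ is reduced with simple normal crossings.

We begin with vector bundles. A bundle is \emph{Hermitian flat} if it comes from a unitary representation of the fundamental group, and \emph{numerically flat} if it is nef with $c_1\equiv0$.

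\begin{thm}\label{bundles}
Let $E$ be a vector bundle of rank $r$ on a smooth projective variety $X$.
\begin{enumerate}
\item \cite[Theorem IV.4.1]{Nak04} Suppose that $\dim X\ge2$, that $E$ is $H$-semistable, and that \eqref{BG} is an equality. Then the $\Q$-twisted bundle $E\langle-c_1(E)/r\rangle$ is nef. Moreover $E$ has a filtration by subbundles whose graded pieces $Q_i$ are projectively flat, with $c_1(Q_i)/\rk Q_i=c_1(E)/r$ in $H^2(X,\R)$.
\item \cite[Theorem 1.18]{DPS94} $E$ is numerically flat if and only if it has a filtration by subbundles with Hermitian flat graded pieces.
\end{enumerate}
\end{thm}

In particular, numerical flatness is preserved by duals, tensor products, exterior powers and pull-backs.

Let $U$ be a Hermitian flat bundle with local system $\mathbb U$. By Hodge theory, holomorphic $U$-valued forms are closed; in particular holomorphic sections are parallel. Moreover $H^q(X,U)$ is identified with the complex conjugate of $H^0(X,\Omega_X^q\otimes U^*)$, and thereby with a subspace of $H^q(X,\mathbb U)$. This is compatible with pull-backs and products. The next two lemmas are known, and we include their short proofs.

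\begin{lem}\label{sections}
Let $E$ be a numerically flat bundle on a smooth projective variety $X$.
\begin{enumerate}
\item A nonzero section of $E$ vanishes nowhere.
\item If $Z\subset X$ is a smooth closed subvariety and $\pi_1(Z)\to\pi_1(X)$ is surjective, then $H^0(X,E)\to H^0(Z,E|_Z)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A nonzero section induces a nonzero section of some Hermitian flat graded piece, and the latter is parallel.

(2) Let $U\subset E$ be a nonzero Hermitian flat subbundle, and restrict the sequence
\[
0\to H^0(X,U)\to H^0(X,E)\to H^0(X,E/U)\to H^1(X,U)
\]
to $Z$. The groups $H^0(\mathbb U)$ and $H^1(\mathbb U)$ are cohomology groups of $\pi_1$. Hence restriction is bijective on $H^0(X,U)=H^0(X,\mathbb U)$ and injective on $H^1(X,U)\subset H^1(X,\mathbb U)$. It is bijective on $H^0(X,E/U)$ by induction on the rank, and the five lemma applies.
\end{proof}

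\begin{lem}\label{torus}
A smooth projective variety $Z$ with numerically flat tangent bundle is a finite \'etale quotient of an Abelian variety.
\end{lem}

\begin{proof}
This is usually deduced from Yau's theorem, but Serre duality suffices. Let $m=\dim Z>0$, and let $\iota\colon U\hookrightarrow\Omega^1_Z$ be an irreducible Hermitian flat subbundle. Since $K_Z$ is Hermitian flat, we may conjugate the Serre pairing $H^1(U)\times H^{m-1}(U^*\otimes K_Z)\to H^m(K_Z)$. As $\Omega^{m-1}_Z\otimes K_Z^*\cong T_Z$, we find that
\[
\Hom(U,\Omega^1_Z)\times\Hom(\Omega^1_Z,U)\to\C,\qquad(\alpha,\beta)\mapsto\tr(\beta\alpha)
\]
is a perfect pairing. So $\beta\iota\ne0$ for some $\beta$. By Schur's lemma $\beta\iota$ is a scalar, and $U$ is a direct summand of $\Omega^1_Z$. The complement is again numerically flat, so we can repeat the argument, and $T_Z$ is Hermitian flat. The $T_Z$-valued $1$-form $\mathrm{id}_{T_Z}$ is closed, which means that the flat connection has no torsion. Thus $Z$ is a flat K\"ahler manifold, and by Bieberbach's theorem it is finitely covered by a complex torus.
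\end{proof}

Next we collect the general facts that we use.

\begin{thm}\label{facts}
Let $X$ be a smooth projective variety of dimension $d$, and $A$ an ample divisor.
\begin{enumerate}
\item[(a)] \cite{MM86}, \cite[Chapter 4]{Deb01} If $K_XA^{d-1}<0$, there are a variety $M$ and a dominant morphism $\mP^1\times M\to X$ such that the curves $\mP^1\times\{t\}$ have $(-K_X)$-degree at least $2$.
\item[(b)] \cite{KMM92}, \cite[Chapter 4]{Deb01} $X$ is rationally connected if it is rationally chain connected, or if $u^*T_X$ is ample for some $u\colon\mP^1\to X$. A rationally connected $X$ is simply connected, and $H^i(X,\mO_X)=0$ for $i>0$.
\item[(c)] \cite[Chapter 4]{Deb01} For a dominant morphism $W\to X$ from a smooth variety, the image of $\pi_1(W)$ has finite index in $\pi_1(X)$.
\item[(d)] \cite[Chapter 1]{Deb01} A rational map from $X$ to a projective variety without rational curves is a morphism.
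\item[(e)] \cite[Theorem 2.4]{BCE02} A nef divisor $N$ is numerically trivial if any two points of $X$ lie on a connected curve of $N$-degree zero.
\item[(f)] \cite[Section 4]{BB73} Let $\C^*$ act algebraically on $X$, fixing a smooth closed subvariety $Z$ pointwise, with positive weights on its normal bundle. Then $x\mapsto\lim_{t\to0}t\cdot x$ is a morphism from a Zariski open neighborhood of $Z$ onto $Z$.
\item[(g)] \cite{KO73} If $-K_X\sim(d+1)A$, then $X\cong\mP^d$ and $A$ is the hyperplane class.
\end{enumerate}
\end{thm}

A \emph{stratum} of a log smooth pair $(X,D)$ is $X$ itself or a connected component of an intersection of components of $D$. Let $Z$ be a stratum of codimension $k$. The components of $D$ not containing $Z$ cut out a divisor $D_Z$ on it. The pair $(Z,D_Z)$ is log smooth, its strata are strata of $(X,D)$, and $K_Z+D_Z=(K_X+D)|_Z$. There is an exact sequence
\begin{equation}\label{residue}
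0\to\mO_Z^{\oplus k}\to T_X(-\log D)|_Z\to T_Z(-\log D_Z)\to0 .
\end{equation}
In local coordinates in which the components containing $Z$ are $\{z_i=0\}$, $1\le i\le k$, the basis of the kernel is given by the Euler fields $z_i\,\partial/\partial z_i$.

The following lemma is the key to both theorems.

\begin{lem}\label{stratum}
Let $(X,D)$ be a log smooth pair such that $N:=-(K_X+D)$ is nef. There is a stratum $Z$ with the following properties.
\begin{enumerate}
\item The image of $\pi_1(Z)$ has finite index in $\pi_1(X)$.
\item Every point of $X\setminus Z$ is joined to $Z$ by a chain of rational curves of $N$-degree zero.
\item Either $D_Z=0$ and $N|_Z\equiv0$, or $Z$ contains a rational curve $C\not\subset D_Z$ with $N\cdot C>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $d=\dim X$. If $X$ itself satisfies (3), as it does for $d=0$, take $Z=X$. Otherwise $D\ne0$ or $N\not\equiv0$, so $-K_XA^{d-1}=(N+D)A^{d-1}>0$ for $A$ ample. Take a family $u\colon\mP^1\times M\to X$ as in Theorem \ref{facts}(a). Its general member $C$ is not contained in $D$, so $N\cdot C=0$ because (3) fails. Hence $D\cdot C=-K_X\cdot C>0$, and $D_1\cdot C>0$ for some component $D_1$ of $D$.

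Some component of $u^{-1}(D_1)$ dominates $M$. After base change to its smooth locus, $\mP^1\times M\to M$ has a section which $u$ maps into $D_1$. This section induces an isomorphism on fundamental groups, so $D_1$ satisfies (1) by Theorem \ref{facts}(c). Every point of $X$ lies on a limit of members of the family. Such a limit is a connected union of rational curves meeting $D_1$, and each of them has $N$-degree zero since $N$ is nef. So $D_1$ satisfies (2). Now apply the induction hypothesis to $(D_1,D_{D_1})$.
\end{proof}

\section{Proofs}

Write $\mT:=T_X(-\log D)$ and $N:=-(K_X+D)$. Put $E:=\mE_L$ in Theorem \ref{thmA} and $E:=\mT$ in Theorem \ref{thmB}, and let $r$ be the rank of $E$. In both cases $\mT$ is a quotient of $E$ with the same Chern classes. So Theorem \ref{bundles}(1) applies to $E$, and $E\langle-N/r\rangle$ is nef. The next two claims treat both theorems at once.

\begin{claim}\label{flat}
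If $N\equiv0$, then $(X,D)$ is a toric fiber bundle whose base is a finite \'etale quotient of an Abelian variety.
\end{claim}

\begin{proof}[Proof of Claim \ref{flat}]
Here $E$ is nef, so $\mT$ is numerically flat. The stratum $Z$ of Lemma \ref{stratum} has $D_Z=0$, and the image of $\pi_1(Z)$ contains a normal subgroup of finite index of $\pi_1(X)$. We replace $(X,D)$ by the corresponding \'etale cover, with Galois group $\Gamma$, and $Z$ by a component of its preimage. Now $\pi_1(Z)\to\pi_1(X)$ is surjective. By \eqref{residue}, $T_Z$ is numerically flat. So $Z$ is a finite \'etale quotient of an Abelian variety by Lemma \ref{torus}, and it contains no rational curve.

\emph{Step 1: the torus.}
Let $D_1,\dots,D_k$ be the components of $D$ containing $Z$. Let $G$ be the identity component of the algebraic subgroup of $\Aut^0(X)$ that preserves $D$ and fixes $Z$ pointwise. Its Lie algebra $\fg$ is the kernel of $H^0(X,\mT)\to H^0(Z,T_Z)$. By Lemma \ref{sections}(2) and \eqref{residue}, restriction to $Z$ is an isomorphism
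\[
\fg\xrightarrow{\ \sim\ }H^0(Z,\mO_Z^{\oplus k})=\C^k .
\]
This map is the differential of the homomorphism $\chi\colon G\to(\C^*)^k$ given by the action of $G$ on the normal bundle $\bigoplus_i\mO_X(D_i)|_Z$ of $Z$. Thus $\chi$ is an isogeny, and $G$ is a torus of dimension $k$.

\emph{Step 2: the fibration.}
Since $\chi$ is an isogeny, some one-parameter subgroup $\C^*\to G$ has positive weights on the normal bundle of $Z$. By Theorem \ref{facts}(f) and (d), the map $x\mapsto\lim_{t\to0}t\cdot x$, taken near $Z$, extends to a morphism $f\colon X\to Z$ with $f|_Z=\mathrm{id}$. It is $G$-invariant, because $G$ is commutative and fixes $Z$.

The map $df\colon\mT\to f^*T_Z$ is surjective along $Z$. Lemma \ref{sections}(1), applied to $\bigwedge^{n-k}df$, shows that it is surjective everywhere. By the same lemma, $\fg\otimes\mO_X\to\mT$ is injective at every point. Comparing ranks, we get an exact sequence
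\begin{equation}\label{toric}
0\to\fg\otimes\mO_X\to\mT\to f^*T_Z\to0 .
\end{equation}

\emph{Step 3: the fibers.}
Logarithmic vector fields are tangent to all strata, so by \eqref{toric} the restriction of $f$ to every stratum is smooth. Hence $(F,D|_F)$ is log smooth for each fiber $F$, which is connected because $f$ is smooth and has a section. By \eqref{toric}, every $G$-orbit in $F\setminus D$ is open, so there is only one. Thus $F$ is a toric variety, for a quotient of $G$, with boundary $D|_F$.

In particular $R^1f_*\mO_X=0$, and $f_*\mT\to T_Z$ is surjective by \eqref{toric}. So local coordinate vector fields on $Z$ lift to logarithmic vector fields on a neighborhood of $F$. Their flows preserve $D$ and exist for small times since $F$ is compact. Composing these flows trivializes $(X,D)$ over a small polydisc in $Z$.

\emph{Step 4: descent.}
The fibers of $f$ are rationally connected and $Z$ has no rational curve. So $\Gamma$ permutes the fibers and acts on $Z$. The stabilizer $\Gamma_z$ of a point $z$ acts freely on $F=f^{-1}(z)$, so its order divides the Euler characteristic of $\mO_F$, which is $1$. Therefore $Z\to Z/\Gamma$ is \'etale. Locally on the base, the original pair over $Z/\Gamma$ is isomorphic to $(X,D)$ over $Z$, and the claim follows.
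\end{proof}

\begin{claim}\label{nonflat}
If $N\not\equiv0$, then $X$ is rationally connected and $E\cong\mO_X(B)^{\oplus r}$ for a Cartier divisor $B$.
\end{claim}

\begin{proof}[Proof of Claim \ref{nonflat}]
Take $Z$ as in Lemma \ref{stratum}. By property (2) and Theorem \ref{facts}(e), we have $N|_Z\not\equiv0$. So (3) gives $u\colon\mP^1\to Z$ with $u(\mP^1)\not\subset D_Z$ and $\deg u^*N>0$. Then $u^*E$ is ample. By \eqref{residue} there is a generically surjective map $u^*E\to u^*T_Z$, so every line bundle summand of $u^*T_Z$ has positive degree. By Theorem \ref{facts}(b), $Z$ is rationally connected. By (2), $X$ is rationally chain connected, hence rationally connected and simply connected.

The projectively flat graded pieces of $E$ are therefore of the form $\mO_X(B_i)^{\oplus r_i}$, with $c_1(B_i)=c_1(E)/r$. As $X$ is simply connected, $\mathrm{Pic}(X)$ injects into $H^2(X,\R)$, so all $B_i$ are linearly equivalent. The filtration splits because $H^1(X,\mO_X)=0$.
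\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By the two claims we may assume that $\mE_L=\mO_X(B)\otimes V$, where $V$ is a vector space of dimension $n+1$ and $B\not\equiv0$. The nowhere vanishing section $s$ of $\mE_L$ in \eqref{ext} defines a morphism $g\colon X\to\mP^n$ to the space of lines in $V$, with $g^*\mO(1)\cong\mO_X(B)$. So $g$ is not constant, and $H^0(X,\mO_X(-B))=0$. The Euler sequence identifies $g^*T_{\mP^n}$ with $\mE_L/\mO_Xs=\mT$. Hence
\[
\theta\colon\mT\hookrightarrow T_X\xrightarrow{\ dg\ }g^*T_{\mP^n}=\mT
\]
is an endomorphism of $\mT$. We show that it is a scalar.

Up to a nonzero multiple of its class, \eqref{ext} is the pull-back to $\mT$ of the Atiyah sequence of $L$ \cite{Ati57}. That is, $\mE_L$ is the sheaf of differential operators on $L$ of order at most one with symbol in $\mT$, and we may take $s$ to be the identity operator. Write $\bar a\in\mT$ for the symbol of $a$. For local sections $a,b$ and a function $h$, the commutator satisfies
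\[
[a,hb]=h[a,b]+\bar a(h)\,b,\qquad[a,s]=0 .
\]
For a subspace $W\subset V$, it therefore induces an $\mO_X$-linear map
\[
\textstyle\bigwedge^2\bigl(\mO_X(B)\otimes W\bigr)\to\mO_X(B)\otimes V/W .
\]
This is a matrix of sections of $\mO_X(-B)$, so it is zero. Thus $\mO_X(B)\otimes W$ is closed under the bracket for every $W$.

Fix $x\in X$ and trivialize $\mO_X(B)$ near $x$, so that sections of $\mE_L$ become $V$-valued functions. Put $w:=s(x)$, and regard $w$ and any $v\in V$ as constant sections. Since $s-w$ vanishes at $x$, the Leibniz rule gives
\[
\bar v(s)(x)=[v,s-w](x)=-[v,w](x)\in\C v+\C w .
\]
On the fiber $V/\C w$ of $\mT$ at $x$, the map $\theta$ is $v\mapsto\bar v(s)(x)$. So every nonzero vector is an eigenvector, and $\theta=c\cdot\mathrm{id}$ for a holomorphic function $c$ on $X$. This function is constant, and it is nonzero because $g$ is not constant. Hence both $\mT\to T_X$ and $dg$ are isomorphisms. This means that $D=0$ and that $g$ is \'etale, so $X\cong\mP^n$.
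\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The two claims give the alternative (1) or (2). Assume (2), so that $N\sim nB$, and let $X\to S$ be a Mori fiber space of $(X,D)$. A general fiber $F$ has positive dimension and $B|_F$ is ample. Hence the map from $\mT|_F=\mO_F(B)^{\oplus n}$ to the normal bundle $\mO_F^{\oplus\dim S}$ is zero. It is surjective outside $D$, so $S$ is a point and $B$ is ample. As in \cite{Iwa25}, we have $D\ne0$: otherwise Kodaira vanishing would give $H^1(X,\Omega^1_X)=H^1(X,\mO_X(-B))^{\oplus n}=0$.

We finish with the usual Hilbert polynomial argument. Let $P(j)$ be the Euler characteristic of $\mO_X(K_X+jB)$. By Kodaira vanishing, $P(j)=h^0\bigl((j-n)B-D\bigr)$ for $j\ge1$. This is zero for $1\le j\le n$, so $P(j)=B^n\binom{j-1}{n}$. Since $X$ is rationally connected, $P(0)=(-1)^n$. Therefore $B^n=1$ and $h^0(B-D)=P(n+1)=1$. As $(B-D)B^{n-1}\le0$, we get $B\sim D$. Thus $-K_X\sim(n+1)D$ with $D$ ample, and Theorem \ref{facts}(g) completes the proof.
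\end{proof}

\begin{rem}
In Theorem \ref{thmA}, the nefness of $N$ follows from the other hypotheses. Indeed, Theorem \ref{bundles}(1) also applies to $\mE_L^*$. So $\mE_L^*\langle N/(n+1)\rangle$ is nef, and so is its quotient $\mO_X\langle N/(n+1)\rangle$.
\end{rem}

\section{Examples}

We illustrate the two alternatives in Lemma \ref{stratum}(3).

\subsection{Ruled surfaces over an elliptic curve}
Let $L$ be a line bundle of nonzero degree on an elliptic curve, let $X=\mP(\mO\oplus L)$, and let $D$ be the sum of the two natural sections. Then $\mT$ is an extension of $\mO_X$ by $\mO_X$. Either section serves as $Z$, the torus $G=\C^*$ rescales $L$, and $f$ is the ruling. The sequence \eqref{residue} is the Atiyah sequence of $L^{\pm1}$, which does not split on any finite \'etale cover. So $\mT$ is not Hermitian flat and does not become trivial on such a cover. This is why we extend only the Euler fields in Claim \ref{flat}.

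\subsection{Hirzebruch surfaces}
Let $X=\mathbb F_m$ with $m\ge1$, let $\ell$ be a fiber of the ruling, and let $D=C_0+C_\infty$ be the sum of two disjoint sections. Then $N\sim2\ell$, and Iwai showed that $\mT\cong\mO_X(\ell)^{\oplus2}$ \cite[Section 4.2]{Iwa25}. The fibers of the ruling have $N$-degree zero and join every point to the stratum $Z=C_0$, which is itself a rational curve with $N\cdot C_0=2$.

\end{document}
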